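\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A Nilpotent Group with No Computably Ordered Copy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harrison-Trainor proved that some computable left-orderable group has no
computable copy with a computable left-order. We give a short, self-contained
proof in which the group is defined by a single bilinear formula. The group is
bi-orderable and nilpotent of class two, so it also answers Darbinyan's
question about metabelian groups in the negative.
\end{abstract}

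\maketitle

\section{Introduction}

A linear order on a group is a \emph{left-order} if it is preserved by
multiplication on the left, and a \emph{bi-order} if it is preserved by
multiplication on both sides. A group is \emph{computable} if its domain is
$\omega$ and its multiplication is computable. A \emph{computable presentation},
or \emph{computable copy}, of a group is any computable group isomorphic to it.

Downey and Kurtz \cite{DK} built a computable torsion-free abelian group none of
whose orders is computable. For abelian groups this can always be repaired by
changing the presentation: Dobritsa \cite{Dob} showed that a computable
torsion-free abelian group has a computable copy with a computable basis, and
such a basis gives a computable order (see Solomon \cite{Sol}). One may ask
whether commutativity is needed.

\begin{question}[Downey and Kurtz; see \cite{DR}]
If a computable group can be ordered, must one of its computable copies have a
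computable order?
\end{question}

Harrison-Trainor \cite{HT} showed that the answer is no for left-orders. His
example is a semidirect product of a free group and an abelian group, and most
of his proof is an analysis of commuting elements by cancellation in words.
Darbinyan \cite{Dar} then gave a shorter proof, which also covers bi-orders. He
embeds a suitable abelian group into a two-generated subgroup of an iterated
unrestricted wreath product, orders that subgroup, and solves its word problem.
The resulting group is solvable of derived length three, and he asked whether
there is a metabelian example \cite[Question 1]{Dar}.

We prove Harrison-Trainor's theorem by a direct construction, with no
combinatorics of words and no embedding theorem.

\begin{theorem}\label{thm:main}
There is a computable left-orderable group $\G$ such that no computable
presentation of $\G$ has a computable left-order. Moreover, $\G$ is bi-orderable
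and nilpotent of class two.
\end{theorem}

Groups of class two are metabelian, so this answers Darbinyan's question. By the
result on abelian groups above, the class cannot be lowered. Unlike Darbinyan's
group, $\G$ is not finitely generated.

We begin with an abelian group containing pairs $a_n,b_n$ whose relative signs,
in any order, diagonalize against the computable functions. This idea comes from
Downey and Kurtz \cite{DK}, and our relations are a variant of those in
\cite{HT} and \cite{Dar}. The difficulty is to locate the $n$th pair in an
arbitrary copy. What is new here is the way this is done: we arrange that, for
three fixed elements $x,y,z$, every solution $g$ of the equation
$[y,g]=[x,g]^n$ makes $([x,g],[z,g])$ a multiple of $(a_n,b_n)$. In effect, $n$
labels its pair as an eigenvalue labels an eigenspace. Recovering structure from
commutators with fixed elements of a Heisenberg-type group is an idea of
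Mal'cev \cite{Mal}, which was used in computable structure theory by
Hirschfeldt, Khoussainov, Shore, and Slinko \cite{HKSS}. The proof below does
not rely on any of the cited results.

\section{Notation}

Abelian groups are written additively and other groups multiplicatively, with
$[g,h]=ghg^{-1}h^{-1}$. Let $\varphi_0,\varphi_1,\ldots$ be the standard list of
partial computable functions. Every halting computation takes at least one step.

\section{The Construction}

If $\varphi_n(n)$ halts after exactly $s$ steps, put
\[
m(n)=\begin{cases}
 s & \text{if } \varphi_n(n)=0,\\
 -s & \text{if } \varphi_n(n)\neq 0.
\end{cases}
\]
If $\varphi_n(n)$ does not halt, leave $m(n)$ undefined. We can decide whether
$m(n)=k$, by running $\varphi_n(n)$ for $|k|$ steps.

Let $\A$ be the abelian group with generators $a_n,b_n$ for $n\in\omega$ and
relations
\[ b_n=m(n)\,a_n \qquad\text{whenever $m(n)$ is defined.} \]
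These relations just eliminate some of the $b_n$. So $\A$ is free abelian, with
a basis consisting of all the $a_n$ and those $b_n$ for which $m(n)$ is
undefined.

Let $\V$ be the free abelian group on $e_0,e_1,\ldots$, and define a bilinear
map $\Z^3\times\V\to\A$ by
\[ (i,j,k)\cdot e_n=(i+jn)\,a_n+k\,b_n. \]
Let $\G$ be the set $\Z^3\times\V\times\A$ with the multiplication
\begin{equation}\label{eq:mult}
(p,v,w)(p',v',w')=(p+p',\ v+v',\ w+w'+p\cdot v').
\end{equation}
Associativity follows from bilinearity, the identity is $(0,0,0)$, and the
inverse of $(p,v,w)$ is $(-p,-v,p\cdot v-w)$. We identify $w\in\A$ with the
central element $(0,0,w)$. Comparing \eqref{eq:mult} with the product in the
opposite order gives
\begin{equation}\label{eq:comm}
[(p,v,w),(p',v',w')]=p\cdot v'-p'\cdot v\in\A.
\end{equation}
Commutators are therefore central and not all trivial, so $\G$ is nilpotent of
class two.

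\begin{lemma}\label{lem:computable}
$\G$ is isomorphic to a computable group.
\end{lemma}
\begin{proof}
A finite sum $\sum_n (k_na_n+\ell_nb_n)$ is zero in $\A$ exactly when, for each
$n$ occurring in it, either $k_n=\ell_n=0$, or else $\ell_n\neq0$ and
$m(n)=-k_n/\ell_n$. This is decidable. So if we name the elements of $\G$ by
their finitely many integer coefficients, then equality is decidable, and
\eqref{eq:mult} computes products. Listing the first name of each element gives
a computable copy with domain $\omega$.
\end{proof}

\begin{lemma}\label{lem:order}
$\G$ is bi-orderable, and in particular left-orderable.
\end{lemma}
\begin{proof}
The groups $\Z^3\times\V$ and $\A$ are free abelian, so each can be ordered
lexicographically with respect to a basis. Compare two elements of $\G$ first by
$(p,v)$ and then, if these agree, by $w$. Multiplying both elements by a fixed
element, on either side, translates their pairs $(p,v)$ by the same amount. If
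those pairs agree, then by \eqref{eq:mult} it also translates their third
coordinates by the same amount. So the order is preserved.
\end{proof}

Let $x,y,z\in\G$ be the elements $(p,0,0)$ with $p=(1,0,0)$, $(0,1,0)$, and
$(0,0,1)$ respectively. The next lemma, proved in Section \ref{sec:sign}, uses
them to read the sign of $m(n)$ from an order.

\begin{lemma}\label{lem:sign}
Let $\leq$ be any left-order on $\G$ and let $n\in\omega$.
\begin{enumerate}
\item There is $g\in\G$ with $[x,g]>1$ and $[y,g]=[x,g]^n$.
\item If $m(n)$ is defined, then for every such $g$ we have
$[z,g]>1\Longleftrightarrow m(n)>0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:diagonal}
No computable copy of $\G$ has a computable left-order.
\end{lemma}
\begin{proof}
Suppose that $\F$ is a computable copy of $\G$ with a computable left-order
$\leq$. Fix any isomorphism $\G\to\F$, and write $x,y,z$ also for the images of
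these elements, so that Lemma \ref{lem:sign} holds in $(\F,\leq)$. The
isomorphism need not be computable: these images and the identity of $\F$ are
four natural numbers, which we build into the following algorithm.

On input $n$, search $\F$ for an element $g$ with $[x,g]>1$ and
$[y,g]=[x,g]^n$. (Inverses in $\F$ can also be found by searching.) Output $1$
if $[z,g]>1$, and $0$ otherwise.

By Lemma \ref{lem:sign}(1), the algorithm computes a total function
$\varphi_d\colon\omega\to\{0,1\}$. In particular $m(d)$ is defined. By Lemma
\ref{lem:sign}(2) and the definition of $m$,
\[ \varphi_d(d)=1\iff m(d)>0\iff\varphi_d(d)=0, \]
a contradiction.
\end{proof}

Theorem \ref{thm:main} follows from Lemmas \ref{lem:computable},
\ref{lem:order}, and \ref{lem:diagonal}, once we have checked Lemma
\ref{lem:sign}.

\section{\texorpdfstring{The Proof of Lemma \ref{lem:sign}}{The Proof of Lemma 5}}
\label{sec:sign}

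\begin{proof}[Proof of Lemma \ref{lem:sign}]
For an arbitrary element $g=(p,\sum_i v_ie_i,w)$ of $\G$, with $v_i\in\Z$,
equation \eqref{eq:comm} gives
\[
[x,g]=\sum_i v_i\,a_i,\qquad
[y,g]=\sum_i i\,v_i\,a_i,\qquad
[z,g]=\sum_i v_i\,b_i.
\]
Recall that in a left-ordered group the positive powers of an element $c>1$ are
greater than $1$ and its negative powers are less than $1$.

For (1), both of the elements $g=(0,\pm e_n,0)$ satisfy $[y,g]=[x,g]^n$. For
them $[x,g]=\pm a_n$, and one of these two mutually inverse non-trivial elements
is greater than $1$.

For (2), the equation $[y,g]=[x,g]^n$ says that $\sum_i(i-n)v_ia_i=0$. The $a_i$
are linearly independent, so $v_i=0$ for all $i\neq n$. Thus $[x,g]=v_na_n$ and
$[z,g]=v_nb_n=m(n)v_na_n$; that is,
\[ [z,g]=[x,g]^{m(n)}. \]
Since $[x,g]>1$, this is greater than $1$ exactly when $m(n)>0$.
\end{proof}

\end{document}
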